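\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gf}{\varphi}
\newcommand{\go}{\omega}
\newcommand{\gD}{\Delta}
\newcommand{\gL}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}

\numberwithin{equation}{section}
\newcommand{\name}{}
\newtheorem*{stat}{\name}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}

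\title[The realization problem for countable spaces of orderings]
{A solution to the realization problem for countable spaces of orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write~$X_T$ for the space of orderings of a preordered field~$(K,T)$.
The relation ``having the same real place'' on~$X_T$ is what Marshall calls a Hausdorff P-structure.
We prove a converse.
\begin{all}{Theorem}
Let~$X$ be a second countable abstract space of orderings, with a P-structure whose quotient space is Boolean.
Then $X\cong X_T$ for a preordering~$T$ of $\QQ(t_0,t_1,\dots)$, in such a way that the P-structure is the one given by the real places.
\end{all}
Two further results complete the picture:
\begin{enumerate}[\upshape (1)]
\item
A space of orderings with countably many points comes from a field if{f} it has a Hausdorff P-structure.
It is then the full space of orderings of a Pythagorean field.
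This solves Marshall's realization problem for countable spaces.
\item
Countability is needed in both statements.
Some space of orderings of size~$\aleph_1$ has a P-structure with Boolean quotient, yet comes from no preordered field.
\end{enumerate}
The Theorem is proved by reduction to a problem on half-spaces in a free Abelian group, of the kind met in the MV-spectrum Problem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A spectrum problem asks for an intrinsic description of the spaces attached to a class of algebraic structures.
In ordered algebra, the answers depend on cardinality.
Wehrung proved that every second countable completely normal spectral space is the spectrum of an Abelian lattice-ordered group~\cite{MV1}, and also the real spectrum of a ring~\cite{RAlg}.
Both statements fail in size~$\aleph_1$ (Delzell and Madden~\cite{DelMad}).
Plo\v{s}\v{c}ica and Wehrung~\cite{PW} characterized the spectra of Abelian lattice-ordered groups of that size, and asked about real spectra.

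The real spectrum of a ring carries more than a topology, for each element of the ring defines a sign function on it.
For a field the topology is merely Boolean, and the sign functions hold the arithmetic information: they determine the reduced Witt ring.
Marshall axiomatized the resulting structures in the late 1970s, under the name \emph{spaces of orderings}.
Their spectrum problem is the \emph{realization problem}: which spaces of orderings come from preordered fields?
It is discussed in Marshall~\cite{Book,Open}, and later in the following places:
\begin{itemize}
\item
G{\l}adki and Jacob~\cite{GJ} and G{\l}adki and Marshall \cite[Remark~5.6]{GM} raise it in connection with inverse limits of finite spaces.
\item
Ribeiro and Mariano~\cite{RM} restate it for real reduced hyperfields.
\end{itemize}

Finite spaces of orderings are realized by Pythagorean fields, by the work of Br\"ocker~\cite{Bro}, Craven~\cite{Cra78}, and Marshall~\cite{Finite}.
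Realizations are also known when every continuous sign function is present (Craven~\cite{Cra75}), and when the group of sign functions is a projective limit of finite reduced special groups (Kula, Marshall, and S{\l}adek~\cite{KMS}; Astier and Mariano~\cite{AM}).

A necessary condition comes from real places.
The orderings with a given real place form a fan, a fan involves at most two real places, and the real places form a Hausdorff space.
An equivalence relation with these properties is a \emph{Hausdorff P-structure}.
The notion is due to Marshall \cite[\S~3.3]{Book}; see also Gondard and Marshall~\cite{GoM}.
We show that it accounts for everything in the second countable, zero-dimensional case.

\begin{all}{Theorem~\ref{T:Main}}
Let~$(X,G)$ be a space of orderings with~$G$ countable, and let~$\sim$ be an equivalence relation on~$X$ with $X/{\sim}$ Boolean.
Then~$\sim$ is a Hausdorff P-structure if{f} there are a preordering~$T$ of $\QQ(t_0,t_1,\dots)$ and an isomorphism $X\cong X_T$ that carries~$\sim$ to the relation of having the same real place.
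\end{all}

No restriction is placed on the stability index or the chain length, and~$X$ may be uncountable.
If~$X$ itself is countable, then all its Hausdorff quotients are Boolean, so we obtain an unconditional criterion.
In that case a second construction removes the preordering.

\begin{all}{Theorem~\ref{T:Countable}}
A space of orderings with countably many points is realized by a preordered field if{f} it is realized by a Pythagorean field, if{f} it has a Hausdorff P-structure.
\end{all}

The second construction rests on a lifting theorem for maps (Theorem~\ref{T:Lift}), modeled on the main theorem of~\cite{PW}.
Preservation of P-structures plays there the part that closedness plays in~\cite{PW}.

The analogy with~\cite{PW} stops at~$\aleph_1$.
Theorem~\ref{T:Aleph1} gives an inverse limit of finite spaces, of size~$\aleph_1$, which has a P-structure with Boolean quotient and is not realizable.
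The obstruction is thus independent of real places.
It comes from the transitivity of the order relation, as does Wehrung's obstruction through Cevian operations~\cite{Ceva}.

We do not settle the realization problem for all second countable spaces: quotients of positive dimension escape our method (Problem~\ref{Pb:Dim}).

\section{Strategy of the proof}\label{S:Strategy}

Set $M=X/{\sim}$.
Each class $m\in M$ is a coset of a group~$\gD(m)$ of characters of~$G$.
Say that two classes are \emph{$g$-linked} if their groups share a character taking the value~$-1$ at~$g$.
In a field, an element with sign~$g$ that is infinite at one of two $g$-linked real places is infinite at the other.
This suggests building the value group first.
We look for a homomorphism $\gf\colon\ZZ^{(\go)}\to G$ and a continuous family $(<_m\mid m\in M)$ of total orders on~$\ZZ^{(\go)}$ such that each set
\[
[\gc]=\setm{m\in M}{\gc>_m0}
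\]
is closed under $\gf(\gc)$-links, and such that every clopen set allowed by this rule occurs.
The field is then the fraction field of the group algebra, ordered by leading terms (Section~\ref{S:Main}).

Thus we must assign clopen sets to open half-spaces.
As in~\cite{MV1,PW}, we proceed by finite stages, alternating two steps.
The \emph{Generator Step} adds a coordinate.
The \emph{Subdivision Step} cuts a unimodular cone in two, and is repeated until the sign of a given~$\gc$ is decided (Section~\ref{S:Charts}).
The difficulty is to choose, continuously in~$m$, one of the two halves without breaking any link.
Two facts from Section~\ref{S:Links} make this possible: the groups $\gD(m)\cap\gD(p)$ form a chain for fixed~$m$, and collapsing the $g$-links leaves~$M$ Boolean.

For the Pythagorean statement we lift maps between finite spaces (Section~\ref{S:Lift}), then approximate a countable space by finite ones (Section~\ref{S:Countable}).

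\section{Basic concepts and terminology}\label{S:Basic}

Finite sets count as countable.
A space is \emph{Boolean} if it is compact, Hausdorff, and totally disconnected.
A countable compact Hausdorff space is Boolean and second countable.
A compact Hausdorff space covered by finitely many closed Boolean subspaces is Boolean.

Let~$X$ be a nonempty set and let~$G$ be a subgroup of $\set{\pm1}^X$ that contains the constant~$-1$ and separates points.
We view~$X$ inside the compact group of all characters $G\to\set{\pm1}$.
Products of points are computed there, and~$X$ gets the induced topology.
For $a,b\in G$, let $D(a,b)$ be the set of all $c\in G$ such that $c(x)\in\set{a(x),b(x)}$ for each $x\in X$.
The pair~$(X,G)$ is a \emph{space of orderings} if the following hold:
\begin{enumerate}[\upshape (S1)]
\item
A character~$\chi$ belongs to~$X$ provided that $\chi(-1)=-1$ and $D(a,b)\subseteq\ker\chi$ for all $a,b\in\ker\chi$.
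\item
If $b\in D(a_1,c)$ and $c\in D(a_2,a_3)$, then $b\in D(d,a_3)$ for some $d\in D(a_1,a_2)$.
\end{enumerate}
We also write~$X$ for~$(X,G)$ and~$G_X$ for~$G$.
A map $f\colon X\to Y$ is a \emph{morphism} if $h\circ f\in G_X$ for all $h\in G_Y$.
A \emph{$4$-fan} is a set of four distinct points with product~$1$.

The \emph{direct sum} $X_1\oplus X_2$ is the disjoint union, with group $G_{X_1}\times G_{X_2}$; each of its $4$-fans lies in one summand.
The \emph{extension} of~$X$ is $X\times\set{\pm1}$, with the group generated by~$G_X$ and the second coordinate.
A \emph{subspace} of~$X$ is a nonempty set of the form $\setm{x\in X}{s(x)=1\text{ for all }s\in S}$, where $S\subseteq G$, with the restrictions of the members of~$G$.
Any points $x_1,\dots,x_n$ lie in a finite subspace, namely the intersection of~$X$ with the group they generate.
If $\gd X=X$ for a character~$\gd$, and $\gd(t)=-1$, then~$X$ is the extension of the subspace $\set{t=1}$, whose group is identified with~$\ker\gd$.

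We use the following published results.
\begin{enumerate}[\upshape (F1)]
\item
Every space of orderings is closed in the character group.
Subspaces, direct sums, extensions, and inverse limits of spaces of orderings are spaces of orderings \cite[Chapters~2 and~4]{Book}, \cite{Limits}.
\item
A finite space of orderings~$X$ with at least two points either is a direct sum of two subspaces, or satisfies $\gd X=X$ for some character $\gd\neq1$ \cite{Finite}.
\item
A continuous function $X\to\set{\pm1}$ belongs to~$G$ if{f} the product of its values on each $4$-fan is~$1$ \cite{Witt}, \cite[\S~3.2]{Book}.
\item
If $g\in G\setminus\set{\pm1}$, $D(1,g)=\set{1,g}$, and $D(1,-g)=\set{1,-g}$, then $\gd X=X$ for some character~$\gd$ with $\gd(g)=-1$.
This is the reduced case of the theorem that an abstract Witt ring is a group ring over its basic part \cite{BCW}, \cite[Chapter~5]{AWR}.
\end{enumerate}

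For a proper preordering~$T$ of a field~$K$, the set~$X_T$ of all orderings containing~$T$ is a space of orderings, whose group $G_T\cong K^\times/T^\times$ consists of the sign functions.
A space isomorphic to some~$X_T$ is \emph{realizable}.
A formally real field is \emph{Pythagorean} if its squares form a preordering; it \emph{realizes} the corresponding space.
An ordering of~$K$ determines a \emph{real place} $K\to\RR\cup\set{\infty}$, whose valuation ring is the convex hull of~$\QQ$.
For valuation theory we refer to~\cite{EP}.

\begin{definition}\label{D:P}
A \emph{Hausdorff P-structure} on a space of orderings~$X$ is an equivalence relation~$\sim$, closed in $X\times X$, such that for all $x,y,z\in X$:
\begin{enumerate}[\upshape (P1)]
\item if $x\sim y\sim z$, then $xyz\in X$ and $xyz\sim x$;
\item if $xyz\in X$, then two of $x$, $y$, $z$ are equivalent.
\end{enumerate}
We then call $(X,\sim)$ a \emph{P-space}.
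\end{definition}

The two remaining facts concern a preordered field~$(K,T)$.
\begin{enumerate}[\upshape (F1)]
\setcounter{enumi}{4}
\item
Having the same real place is a Hausdorff P-structure on~$X_T$ \cite{Lam}, \cite[\S~3.3]{Book}.
\item
If $c\in D(a,b)$ in~$G_T$, then there are $A,B\in K^\times$, with signs~$a$ and~$b$, such that $A+B$ is nonzero and has sign~$c$ \cite[Chapter~2]{Book}.
\end{enumerate}

A subspace of a P-space is a P-space.
So is a direct sum of P-spaces, with the classes of the summands.
So is the extension of a P-space, with the classes $F\times\set{\pm1}$, where~$F$ ranges over the given classes.

\section{P-structures and links}\label{S:Links}

\emph{Standing hypothesis}: $(X,\sim)$ is a P-space, with group~$G$ and quotient map $\pi\colon X\to M=X/{\sim}$.

\begin{notation}
For $m\in M$ and $Q\subseteq M$ we set $F_m=\pi^{-1}\set{m}$, $X_Q=\pi^{-1}[Q]$, and
\[
\gD(m)=\setm{xx'}{x,x'\in F_m}\,.
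\]
\end{notation}

By~(P1), $\gD(m)$ is a group and~$F_m$ is one of its cosets.
The set of all pairs~$(m,\gd)$ with $\gd\in\gD(m)$ is a continuous image of~$\sim$, so it is compact.

\begin{lemma}\label{L:Pairs}
\hfill
\begin{enumerate}[\upshape (1)]
\item
Any four points with product~$1$ can be grouped into two pairs of equivalent points.
Thus each $4$-fan has the form $\set{x,x\gd,y,y\gd}$ with $\gd\in\gD(\pi x)\cap\gD(\pi y)$.
\item
If $\gd X=X$, then either~$\gd$ belongs to every~$\gD(m)$, or~$X$ has exactly two classes and they have the same group.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad}~(1).
Let $xyzw=1$.
By~(P2) we may assume that $x\sim y$.
By~(P2) again, two of $y$, $z$, $w$ are equivalent.
If $z\sim w$ we are done.
Otherwise three of the four points are equivalent, and so all four are, by~(P1).

\emph{Ad}~(2).
Suppose that $x\not\sim x\gd$ for some~$x$.
For any $z\in X$, apply~(1) to $x$, $x\gd$, $z$, $z\gd$: one of $z$, $z\gd$ is equivalent to~$x$ and the other one to~$x\gd$.
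Hence there are two classes, and~$\gd$ exchanges them.
\end{proof}

\begin{lemma}\label{L:Dich}
A finite P-space with at least two points is either a direct sum of two P-spaces or the extension of a P-space.
\end{lemma}

\begin{proof}
It suffices to find either a direct sum decomposition whose summands are unions of classes, or a character $\gd\neq1$ lying in all~$\gD(m)$.
If $X=\set{x,y}$, take $\gd=xy$ if $x\sim y$, and $\set{x}\oplus\set{y}$ otherwise.
Now let $|X|>2$ and apply~(F2).

Suppose that $\gd X=X$ with $\gd\neq1$.
By Lemma~\ref{L:Pairs}(2), either~$\gd$ is as required, or there are two classes with the same group.
That group is nontrivial because $|X|>2$.

Suppose that $X=X_1\oplus X_2$.
We are done unless $x\sim y$ for some $x\in X_1$ and $y\in X_2$.
No $4$-fan contains both~$x$ and~$y$.
Hence $\set{x,y}$ is a whole class, by~(P1), and no $4$-fan contains either point, by Lemma~\ref{L:Pairs}(1).
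By~(F3), $G$ contains all sign functions equal to~$1$ outside $\set{x,y}$.
So~$X$ is the direct sum of that class and its complement.
\end{proof}

The next lemma is an abstract form of the fact that the coarsenings of a valuation form a chain.

\begin{lemma}\label{L:Chain}
For each $m\in M$, the groups $\gD(m)\cap\gD(p)$, for $p\in M$, form a chain.
\end{lemma}

\begin{proof}
Suppose that $\ga\in(\gD(m)\cap\gD(p))\setminus\gD(q)$ and $\gb\in(\gD(m)\cap\gD(q))\setminus\gD(p)$.
Pick $x\in F_m$, $y\in F_p$, $z\in F_q$.
The same failure occurs in any finite subspace containing $x$, $x\ga$, $x\gb$, $y$, $y\ga$, $z$, $z\gb$.
So we may assume that~$X$ is finite, and argue by induction along Lemma~\ref{L:Dich}.
In a direct sum, the groups of classes from different summands meet trivially.
Passing to an extension multiplies all the groups by the same direct factor of order two.
The chain property is preserved in both cases.
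\end{proof}

\begin{definition}
For a finite subset~$H$ of~$G$, let $m\mathrel{E_H}p$ hold if either $m=p$ or some $\gd\in\gD(m)\cap\gD(p)$ takes the value~$-1$ on~$H$.
We write~$E_g$ for~$E_{\set{g}}$.
A subset of~$M$ is \emph{$g$-saturated} if it is a union of $E_g$-classes.
\end{definition}

The relation~$E_H$ is closed, by compactness.
It is transitive: if both $\gD(p)\cap\gD(m)$ and $\gD(p)\cap\gD(q)$ are nontrivial on~$H$, then the smaller of them (Lemma~\ref{L:Chain}) is contained in $\gD(m)\cap\gD(q)$.
So $M/E_H$ is a compact Hausdorff space.

\begin{lemma}\label{L:Boole}
If~$M$ is Boolean, then so is $M/E_g$, for each $g\in G$.
\end{lemma}

\begin{proof}
Let~$J$ be the closed set of all~$m$ such that~$g$ is not constant on~$F_m$.
Outside~$J$ the $E_g$-classes are singletons, and each clopen subset of~$J$ is the trace of a clopen subset of~$M$.
So it suffices to prove that $J/E_g$ is totally disconnected.
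Let $Q\subseteq J$ be the preimage of a connected component of $J/E_g$.
We must show that~$Q$ is a single $E_g$-class.

For each clopen $U\subseteq M$, the function equal to~$1$ on~$X_U$ and to~$-1$ elsewhere belongs to~$G$, by~(F3) and Lemma~\ref{L:Pairs}(1).
Since~$Q$ is an intersection of clopen sets, $X_Q$ is a subspace of~$X$.
We work in that subspace.

Let $h\in\set{g,-g}$ and $e\in D(1,h)$.
For $m\in Q$, the set $\setm{x\in F_m}{h(x)=1}$ is a coset of a subgroup of index two of~$\gD(m)$, and $e=1$ on it.
Therefore exactly one of the equalities $e=1$ and $e=h$ holds on~$F_m$.
This partitions~$Q$ into two sets.
They are closed, being the images under~$\pi$ of $\set{e\neq h}$ and $\set{e\neq1}$.
They are $g$-saturated: if $\gd\in\gD(m)$ and $\gd(g)=-1$, then the value~$\gd(e)$ tells which set contains~$m$.
By connectedness one of them is empty.
Hence $D(1,h)=\set{1,h}$.

By~(F4), $\gd X_Q=X_Q$ for some~$\gd$ with $\gd(g)=-1$.
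By Lemma~\ref{L:Pairs}(2), either $\gd\in\gD(m)$ for all $m\in Q$, or~$Q$ consists of two points with the same group, which is nontrivial on~$g$ because $Q\subseteq J$.
In both cases~$Q$ is a single $E_g$-class.
\end{proof}

\section{The Subdivision Step for unimodular cones}\label{S:Charts}

\emph{Standing hypothesis}: $(X,\sim)$ is a P-space whose quotient~$M$ is Boolean.

We write $(u\mid\gc)$ for the standard scalar product on~$\ZZ^n$.
Given a homomorphism $\gf\colon\ZZ^n\to G$, each character~$\gd$ of~$G$ determines a vector $\bar\gd\in(\ZZ/2\ZZ)^n$ by the rule $\gd(\gf(\gc))=(-1)^{(\bar\gd\mid\gc)}$.

\begin{definition}\label{D:Chart}
A \emph{chart} of rank~$n$ is a pair~$(\gf,B)$, where $\gf\colon\ZZ^n\to G$ is a homomorphism and~$B$ is a locally constant map from~$M$ to the set of unordered bases of~$\ZZ^n$, such that for all $m,p\in M$ and all $\gd\in\gD(m)\cap\gD(p)$,
\begin{equation}\label{Eq:Chart}
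\bar\gd\text{ is a sum, modulo~$2$, of elements of }B(m)\cap B(p)\,.
\end{equation}
The chart \emph{decides} $\gc\in\ZZ^n$ if no~$B(m)$ contains vectors $u$, $v$ with $(u\mid\gc)>0>(v\mid\gc)$.
\end{definition}

For $\gd\in\gD(m)$, let~$S(\gd)$ be the unique subset of~$B(m)$ whose sum is~$\bar\gd$ modulo~$2$.
Condition~\eqref{Eq:Chart} says that~$S(\gd)$ is the same for all~$m$ such that $\gd\in\gD(m)$.

\begin{lemma}[The Generator Step]\label{L:Gen}
Let~$(\gf,B)$ be a chart of rank~$n$, let $g\in G$, and let~$U$ be a $g$-saturated clopen subset of~$M$.
Write $\ZZ^{n+1}=\ZZ^n\oplus\ZZ e$.
Extend~$\gf$ by $\gf(e)=g$, and enlarge~$B(m)$ by~$e$ if $m\in U$, by~$-e$ otherwise.
The result is a chart.
\end{lemma}

\begin{proof}
If $\gd\in\gD(m)\cap\gD(p)$ and the new coordinate of~$\bar\gd$ is nonzero, then $\gd(g)=-1$.
So~$m$ and~$p$ receive the same new vector.
\end{proof}

\begin{lemma}[The Subdivision Step]\label{L:Sub}
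Let~$(\gf,B)$ be a chart, let $u\neq v$ in~$\ZZ^n$, and set $N=\setm{m\in M}{u,v\in B(m)}$.
There is a clopen subset~$U$ of~$N$ such that $(\gf,B')$ is a chart, where
\[
B'(m)=\begin{cases}
(B(m)\setminus\set{v})\cup\set{u+v}&\text{if }m\in U,\\
(B(m)\setminus\set{u})\cup\set{u+v}&\text{if }m\in N\setminus U,\\
B(m)&\text{if }m\notin N.
\end{cases}
\]
\end{lemma}

\begin{proof}
Call $\gd\in\bigcup_m\gD(m)$ \emph{critical} if~$S(\gd)$ contains exactly one of~$u$, $v$.
For $m,p\in N$, let $m\mathrel{E}p$ hold if $m=p$ or $\gD(m)\cap\gD(p)$ contains a critical character.
By Lemma~\ref{L:Chain}, $E$ is an equivalence relation.

Partition~$N$ into finitely many clopen sets~$N_i$ on which~$B$ is constant.
Let~$u_i^*$ and~$v_i^*$ be the vectors dual to~$u$ and~$v$ with respect to the corresponding basis, and set $g_i=\gf(u_i^*+v_i^*)$.
For $m\in N_i$, a character $\gd\in\gD(m)$ is critical if{f} $\gd(g_i)=-1$.
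Hence~$E$ agrees with~$E_{g_i}$ on $N_i\times N$.
It follows that~$E$ is closed and that the image of~$N_i$ in~$N/E$ is homeomorphic to its image in~$M/E_{g_i}$.
By Lemma~\ref{L:Boole}, $N/E$ is a finite union of closed Boolean subspaces.
So it is Boolean.

For $w\in\set{u,v}$, let~$A_w$ be the set of all $m\in N$ such that $w\in S(\gd)$ for some $p\in M\setminus N$ and some $\gd\in\gD(m)\cap\gD(p)$.
By compactness, $A_w$ is closed.

\begin{claim}
No point of~$A_u$ is $E$-equivalent to a point of~$A_v$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $m\in A_u$ and $m'\in A_v$ are equivalent, and let $p,p'\notin N$ be the respective witnesses.
Set
\[
C=\gD(m)\cap\gD(m')\,,\quad C_u=\gD(m)\cap\gD(p)\,,\quad C_v=\gD(m')\cap\gD(p')\,.
\]
From $u\in B(p)$ and $p\notin N$ we get $v\notin B(p)$.
Thus $v\notin S(\gd)$ for all $\gd\in C_u$, and~$C_u$ contains a critical character.
Likewise, $u\notin S(\gd)$ for all $\gd\in C_v$, and~$C_v$ contains a critical character.
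So does~$C$ (if $m=m'$, then $C\supseteq C_u$).

By Lemma~\ref{L:Chain}, $C$ is comparable with both~$C_u$ and~$C_v$.
Hence each of the groups $C\cap C_u=C\cap\gD(p)$ and $C\cap C_v=C\cap\gD(p')$ contains a critical character.
Both groups belong to the chain attached to~$m$ by Lemma~\ref{L:Chain}.
So $C_u\cap C_v$ contains a critical character~$\gd$.
But then~$S(\gd)$ contains neither~$u$ nor~$v$, a contradiction.
\end{proof}

Since~$N/E$ is Boolean, there is a clopen union~$U$ of $E$-classes that contains~$A_u$ and misses~$A_v$.
We verify~\eqref{Eq:Chart} for~$B'$.
Let $\gd\in\gD(m)\cap\gD(p)$.
The elements of $S(\gd)\setminus\set{u,v}$ remain in $B'(m)\cap B'(p)$.
If $u,v\in S(\gd)$, then $m,p\in N$, so $u+v\in B'(m)\cap B'(p)$.
By symmetry, it remains to treat the case where $u\in S(\gd)$ and $v\notin S(\gd)$.
If neither~$m$ nor~$p$ lies in~$N$, nothing changes.
If exactly one of them lies in~$N$, then it lies in~$A_u$, so $u\in B'(m)\cap B'(p)$.
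If both lie in~$N$, then they are $E$-equivalent, so $B'(m)\cap B'(p)$ contains either $\set{u,u+v}$ or $\set{v,u+v}$.
Each of these pairs generates~$u$.
\end{proof}

The following descent is the argument of De Concini and Procesi~\cite{DCP} for regular fans, which is also a basic tool for MV-algebras (cf. Mundici~\cite{Mund}).

\begin{lemma}\label{L:Decide}
For every chart of rank~$n$ and every $\gc\in\ZZ^n$, finitely many Subdivision Steps lead to a chart that decides~$\gc$.
\end{lemma}

\begin{proof}
Call~$(u,v)$ \emph{bad} if some~$B(m)$ contains~$u$ and~$v$, and $(u\mid\gc)>0>(v\mid\gc)$.
Its \emph{weight} is the positive integer $(u-v\mid\gc)$.
There are finitely many bad pairs.
Subdivide one of largest weight, say~$(u,v)$; it then disappears.
A new bad pair has the form $(u+v,w)$ or $(w,u+v)$.
Its weight is less than that of the former bad pair $(u,w)$ or $(w,v)$, respectively.
Thus either the largest weight decreases, or the number of bad pairs attaining it does.
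\end{proof}

\begin{theorem}\label{T:Orders}
Suppose that~$G$ is countable, and set $\gL=\ZZ^{(\go)}$.
There are a homomorphism $\gf\colon\gL\to G$ and total group orders~$<_m$ on~$\gL$, for $m\in M$, such that the sets $[\gc]=\setm{m\in M}{\gc>_m0}$ satisfy the following:
\begin{enumerate}[\upshape (1)]
\item each~$[\gc]$ is clopen and $\gf(\gc)$-saturated;
\item for each $g\in G$ and each $g$-saturated clopen set~$U$, there is $\gc\neq0$ with $\gf(\gc)=g$ and $[\gc]=U$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space~$X$ is second countable, so~$M$ has countably many clopen subsets.
List the pairs occurring in~(2) as $(g_n,U_n)$, for $n<\go$, repetitions being allowed.
Start from the chart of rank~$0$.
Given $(\gf_n,B_n)$ of rank~$n$, apply Lemma~\ref{L:Gen} to $(g_n,U_n)$.
Then apply Lemma~\ref{L:Decide} to each $\gc\in\ZZ^{n+1}$ with all coordinates in $[-n,n]$.
This yields $(\gf_{n+1},B_{n+1})$.

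Both steps preserve the property that $(u\mid\gc)\geq0$ for all $u\in B(m)$.
Let $\gc\geq_m0$ mean that this property holds from some stage on.
Every~$\gc$ is eventually decided and each~$B_n(m)$ is a basis, so this defines a total group order.
Set $\gf=\bigcup_n\gf_n$.
The generator added at stage~$n$ witnesses~(2) for $(g_n,U_n)$.

Fix~$\gc$ and a stage~$n$ that decides it.
Membership of~$m$ in~$[\gc]$ depends only on~$B_n(m)$, so~$[\gc]$ is clopen.
Let $\gd\in\gD(m)\cap\gD(p)$ with $\gd(\gf(\gc))=-1$.
By~\eqref{Eq:Chart}, $(u\mid\gc)$ is odd, thus nonzero, for some $u\in B_n(m)\cap B_n(p)$.
Its sign is the sign of~$\gc$ for both~$<_m$ and~$<_p$.
\end{proof}

\section{Proof of the main result}\label{S:Main}

\begin{theorem}[Main Theorem]\label{T:Main}
Let~$(X,G)$ be a space of orderings with~$G$ countable, and let~$\sim$ be an equivalence relation on~$X$ with $X/{\sim}$ Boolean.
Then~$\sim$ is a Hausdorff P-structure if{f} there are a preordering~$T$ of $\QQ(t_0,t_1,\dots)$ and an isomorphism $X\cong X_T$ that carries~$\sim$ to the relation of having the same real place.
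\end{theorem}

\begin{proof}
One direction is~(F5).
For the other, take~$\gL$, $\gf$, and the orders~$<_m$ from Theorem~\ref{T:Orders}.
The fraction field~$K$ of the group algebra~$\QQ[\gL]$ is $\QQ(t_0,t_1,\dots)$.
For a nonzero element $f=\sum_{\gc}c_{\gc}t^{\gc}$ of~$\QQ[\gL]$ and $m\in M$, let~$\gc_m$ be the $<_m$-largest exponent occurring in~$f$.
Set
\[
\psi(f)(x)=\operatorname{sgn}(c_{\gc_m})\cdot\gf(\gc_m)(x)\,,\qquad\text{for }x\in F_m\,,
\]
and extend~$\psi$ multiplicatively to~$K^\times$.
For fixed $x\in F_m$, this is the sign function of an ordering~$P_x$ of~$K$.
In that ordering, $t^{\gc}$ is infinite if $\gc>_m0$ and infinitesimal if $\gc<_m0$.

The function~$\psi(f)$ is continuous, since~$\gc_m$ is locally constant in~$m$.
Consider a $4$-fan $\set{x,x\gd,y,y\gd}$ with $x\in F_m$, $y\in F_p$, and $\gd\in\gD(m)\cap\gD(p)$.
The product of the values of~$\psi(f)$ on it is $\gd(\gf(\gc))$, where $\gc=\gc_m-\gc_p$.
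If $\gc\neq0$, then~$[\gc]$ contains~$m$ but not~$p$, so that product is~$1$ by Theorem~\ref{T:Orders}(1).
By~(F3), $\psi$ maps~$K^\times$ into~$G$.
It is surjective by Theorem~\ref{T:Orders}(2), applied with $U=M$.
Thus, for $T=\bigcap_{x\in X}P_x$, the map~$\psi$ identifies $K^\times/T^\times$ with~$G$, and~$X$ with a subset of~$X_T$.

\begin{claim}
If $g,h\in G$ are nowhere both negative, then there are $A,B\in K^\times$ with $\psi(A)=g$, $\psi(B)=h$, and $A+B\in T^\times$.
\end{claim}

\begin{proof}[Proof of Claim]
The image of~$F_m$ under~$(g,h)$ is a coset in $\set{\pm1}^2$ that misses $(-1,-1)$, so it has at most two points.
Hence~$M$ is covered by the open sets
\begin{gather*}
O_0=\setm{m}{h=1\text{ on }F_m}\,,\qquad O_1=\setm{m}{g=1\text{ on }F_m}\,,\\
O_2=\setm{m}{h=-g\text{ on }F_m}\,.
\end{gather*}
Partition~$M$ into clopen sets $M_i\subseteq O_i$.
If $\gd\in\gD(m)$ and $(\gd(g),\gd(h))$ is equal to $(-1,1)$, $(1,-1)$, or $(-1,-1)$, then the only~$O_i$ containing~$m$ is $O_0$, $O_1$, or~$O_2$, respectively.
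Therefore each~$M_i$ is both $g$-saturated and $h$-saturated.

By Theorem~\ref{T:Orders}(2), there are monomials $s_0$, $s_1$, $s_2$, with respective signs $g$, $h$, $g$, such that~$s_i$ is infinite over~$M_i$ and infinitesimal elsewhere.
Set
\[
A=s_0+s_1^2+s_2^3+s_2^2\,,\qquad B=s_0^2+s_1-s_2^3\,.
\]
The dominant terms of $(A,B,A+B)$ are $(s_0,s_0^2,s_0^2)$ over~$M_0$, $(s_1^2,s_1,s_1^2)$ over~$M_1$, and $(s_2^3,-s_2^3,s_2^2)$ over~$M_2$.
In each case the signs are $(g,h,1)$.
\end{proof}

Now let $\chi\in X_T$, viewed as a character of~$G$; so $\chi(-1)=-1$.
Let $a,b\in\ker\chi$ and $c\in D(a,b)$.
The Claim applies to $g=ac$ and $h=bc$.
If $\chi(c)=-1$, then~$A$ and~$B$ are negative in the ordering~$\chi$ while $A+B$ is positive, which is absurd.
By~(S1), $\chi\in X$.
Therefore $X=X_T$.

Finally, let $x\in F_m$.
The real place of~$P_x$ sends a quotient of two nonzero polynomials to~$0$, to~$\infty$, or to the quotient of the leading coefficients, according to how their leading exponents compare for~$<_m$.
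So it depends only on~$m$.
Every clopen set is $1$-saturated, so any two distinct points of~$M$ are separated by some~$[\gc]$.
The corresponding places differ at~$t^{\gc}$.
\end{proof}

\section{Lifting finite spaces to Pythagorean fields}\label{S:Lift}

\begin{definition}
Let~$Z$ be a P-space and let~$K$ be a field.
A homomorphism $\gf\colon K^\times\to G_Z$ is \emph{admissible} if $z\circ\gf$ is the sign function of an ordering for each $z\in Z$, and equivalent points give orderings with the same real place.
It is \emph{exact} if, moreover, $K$ is Pythagorean, $\gf$ is surjective with kernel~$K^{\times2}$, and every ordering of~$K$ has the form $z\circ\gf$.
\end{definition}

We need a special case of the approximation theorem for valuations, whose short proof we include.

\begin{lemma}\label{L:Units}
Let~$O_1$ and~$O_2$ be valuation rings of a field~$K$, with formally real residue fields, and let~$O$ be the ring they generate.
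Then $O^\times=O_1^\times O_2^\times$.
\end{lemma}

\begin{proof}
Denote the valuations by~$v_1$ and~$v_2$.
Set $R=O_1\cap O_2$, and let~$S$ be the set of all products~$u_1u_2$ with $u_i\in R\cap O_i^\times$.
For $c\in O_i$ we have $c/(1+c^2)\in R$ and $1/(1+c^2)\in R\cap O_i^\times$.
Hence $O=S^{-1}R$.
So it suffices to treat a unit~$a$ of~$O$ that lies in~$R$ and divides, in~$R$, some $u_1u_2\in S$.
Then $v_1(a)\leq v_1(u_2)$.
For all but finitely many integers~$n$, the element $b=a+nu_2$ satisfies $v_1(b)=v_1(a)$ and $v_2(b)=0$.
Thus $a=(a/b)b\in O_1^\times O_2^\times$.
\end{proof}

The next proof follows the classical realizations of direct sums and extensions \cite{Cra78,Kula}.
What we add is control over a prescribed subfield.

\begin{theorem}\label{T:Lift}
Let~$Z$ be a finite P-space.
Every admissible homomorphism $\gf\colon K^\times\to G_Z$ extends to an exact homomorphism $\psi\colon L^\times\to G_Z$, for some field extension~$L$ of~$K$.
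\end{theorem}

\begin{proof}
We use induction on~$|Z|$.
If $|Z|=1$, take a real closure.
Otherwise Lemma~\ref{L:Dich} leaves two cases.

\smallskip
\noindent\textbf{Case 1.} $Z=Z_1\oplus Z_2$.

Extend the two components of~$\gf$ to exact homomorphisms $\psi_i\colon L_i^\times\to G_{Z_i}$.
Let~$\Gamma$ be a totally ordered $\QQ$-vector space with a basis of positive elements~$\gc_r$, indexed by all $r=(r_1,r_2)\in L_1^\times\times L_2^\times$.
Let $H_i=L_i((\Gamma))$ be the Hahn series field, and denote by~$\ell(f)$ the coefficient of the least exponent of a nonzero series~$f$.
Then~$f$ is a square if{f}~$\ell(f)$ is one; in particular, $H_i$ is Pythagorean.

Set $\hat r=(r_1+t^{\gc_r},r_2+t^{\gc_r})$.
In each coordinate these elements are algebraically independent over~$K$.
So they lie, together with the diagonal copy of~$K$, in a subfield of the ring $H_1\times H_2$.
Let~$L$ be a maximal such subfield.
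If $a\in L$ has a square root~$f$ in $H_1\times H_2$, then~$a$ is a square in~$L$: otherwise $L[f]$, a homomorphic image of the field $L(\sqrt a)$, would be a larger subfield.
Hence~$L$ is Pythagorean, and
\[
\psi(f_1,f_2)=\bigl(\psi_1(\ell(f_1)),\psi_2(\ell(f_2))\bigr)
\]
defines a homomorphism $L^\times\to G_Z$ with kernel~$L^{\times2}$.
It extends~$\gf$, and it is surjective thanks to the elements~$\hat r$.

For $z\in Z_i$, the map $z\circ\psi$ is induced by an ordering of~$H_i$.
The real place of that ordering is the canonical place $H_i\to L_i\cup\set{\infty}$ followed by the real place of $z\circ\psi_i$.
So~$\psi$ is admissible.

Let $c\in D(a,b)$ in~$G_Z$.
Applying~(F6) in each~$L_i$, we get $A,B\in L_1^\times\times L_2^\times$ such that~$\psi$ sends $\hat A$, $\hat B$, $\hat A+\hat B$ to $a$, $b$, $c$, respectively.
By~(S1), every ordering of~$L$ comes from a point of~$Z$.

\smallskip
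\noindent\textbf{Case 2.} $Z$ is the extension of a P-space~$Y$.

Write $G_Y=\ker\gd$, where $z\sim z\gd$ for all $z\in Z$.
Let~$O_z$ be the convex hull of~$\QQ$ for the ordering $z\circ\gf$.
The orderings attached to~$z$ and~$z\gd$ have the same real place, so they agree on~$O_z^\times$; that is, $\gf[O_z^\times]\subseteq G_Y$.
Let~$O$ be the ring generated by all~$O_z$, with maximal ideal~$\fm$ and residue field~$k$.
Overrings of a convex valuation ring are convex, so repeated use of Lemma~\ref{L:Units} gives $\gf[O^\times]\subseteq G_Y$.
Also $\gf[1+\fm]=\set{1}$.
Thus~$\gf$ induces a homomorphism $k^\times\to G_Y$.
It is admissible, because all the real places involved factor through~$k$.
Extend it to an exact homomorphism $\bar\psi\colon l^\times\to G_Y$.

Call a pair~$(L,\psi)$ \emph{good} if~$L$ is a valued extension of~$(K,O)$ with residue field~$l$, and $\psi\colon L^\times\to G_Z$ is a homomorphism extending~$\gf$ such that $\psi(u)=\bar\psi(\bar u)$ for every unit~$u$.
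We denote the valuation by~$v$ and its maximal ideal by~$\fm_L$.
Such a~$\psi$ factors through $L^\times/(1+\fm_L)$.

Take a valued extension~$L$ of~$(K,O)$ with residue field~$l$ and unchanged value group.
Its nonzero elements have the form~$au$ with $a\in K^\times$ and~$u$ a unit.
The rule $\psi(au)=\gf(a)\bar\psi(\bar u)$ is unambiguous and defines a good pair.
Next, adjoin an indeterminate whose value exceeds all previous values, and send it to an element of $G_Z\setminus G_Y$.
This gives a good pair with~$\psi$ surjective.
Then pass to the henselization, which does not change $L^\times/(1+\fm_L)$.
By Zorn's Lemma, there is a maximal good pair~$(L,\psi)$ algebraic over the last one.

Let $a\in\ker\psi$.
Suppose that $v(a)\notin2v[L^\times]$.
Then $L'=L(\sqrt a)$ is totally ramified over~$L$.
The group $L'^\times/(1+\fm_{L'})$ contains $L^\times/(1+\fm_L)$ with index two, and is generated over it by~$\sqrt a$.
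Setting $\psi(\sqrt a)=1$ gives a larger good pair, a contradiction.
So $a=b^2u$ with~$u$ a unit, and $\bar\psi(\bar u)=1$.
Hence~$\bar u$ is a square, and so is~$a$ by Hensel's Lemma.
Thus $\ker\psi=L^{\times2}$.

The field~$L$ is henselian with Pythagorean residue field, so it is Pythagorean.
By the Baer--Krull Theorem, its orderings correspond to the characters of~$G_Z$ whose restriction to~$G_Y$ lies in~$Y$, that is, to the points of~$Z$.
The real place of such an ordering depends only on the real place of the induced ordering of~$l$.
Therefore~$\psi$ is exact.
\end{proof}

\section{Spaces with countably many points}\label{S:Countable}

Let~$(X,\sim)$ be a P-space, with the notation of Section~\ref{S:Links}.

\begin{definition}
Let~$H$ be a finite subgroup of~$G$ containing~$-1$, and let~$Q$ be a nonempty closed subset of~$M$.
An \emph{$H$-model} of~$Q$ is a continuous map~$f$ from~$X_Q$ to a finite P-space~$Z$ with the following properties, for all $x\sim x'$ and $y\sim y'$ in~$X_Q$:
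\begin{enumerate}[\upshape (M1)]
\item $f(x)\sim f(x')$;
\item if~$x$ and~$x'$ agree on~$H$, then $f(x)=f(x')$;
\item if $xx'=yy'$, then $f(x)f(x')=f(y)f(y')$;
\item each $h\in H$ agrees on~$X_Q$ with $h'\circ f$, for some $h'\in G_Z$;
\item each class of~$Z$ is equal to~$f[F_m]$ for some $m\in Q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:Model}
If~$M$ is countable, then every such~$Q$ has an $H$-model.
\end{lemma}

\begin{proof}
We use induction on~$|H|$.
Denote by~$E$ the restriction of~$E_H$ to~$Q$.

We first find a model of a single $E$-class~$C$.
Fix $m\in C$.
If~$\gD(m)$ is trivial on~$H$, then $C=\set{m}$ and a one-point space will do.
Otherwise the compact groups $\gD(m)\cap\gD(p)$, for $p\in C$, form a chain and are all nontrivial on~$H$.
So there are $\gd\in\bigcap_{p\in C}\gD(p)$ and $t\in H$ with $\gd(t)=-1$.
By the induction hypothesis, $C$ has an $(H\cap\ker\gd)$-model $f_0\colon X_C\to Y$.
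Set $f(x)=(f_0(x),t(x))$, with values in the extension of~$Y$.
Conditions (M1)--(M4) are immediate.
By~(M2), $f_0(x\gd)=f_0(x)$ for all~$x$.
Hence $f[F_p]=f_0[F_p]\times\set{\pm1}$ for $p\in C$, which gives~(M5).

Now extend~$f$ continuously to~$X$; this is possible since~$X$ is Boolean and the target is finite.
Keep the same functions~$h'$ in~(M4).
The tuples violating any one of (M1)--(M4) form a closed subset of a finite power of~$X$, disjoint from the same power of~$X_C$.
By compactness, (M1)--(M4) hold on~$X_U$ for some neighborhood~$U$ of~$C$ in~$Q$.
Thus every closed set between~$C$ and~$U$ has an $H$-model.

The space~$Q/E$ is countable, compact, and Hausdorff, so it is Boolean.
We may therefore take each~$U$ to be a clopen union of $E$-classes.
Choose distinct classes $C_1,\dots,C_n$ whose neighborhoods $U_1,\dots,U_n$ cover~$Q$.
Shrink these to pairwise disjoint clopen unions of $E$-classes, still covering~$Q$, with $C_i\subseteq U_i$.
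Their models combine to a map~$f$ from~$X_Q$ to the direct sum of the targets.
Only~(M3) needs checking, when~$\pi x$ and~$\pi y$ lie in different sets~$U_i$.
In that case the character $xx'=yy'$ is trivial on~$H$, so $f(x)=f(x')$ and $f(y)=f(y')$ by~(M2).
\end{proof}

\begin{theorem}\label{T:Countable}
For a space of orderings~$(X,G)$ with~$X$ countable, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $X$ is realized by a Pythagorean field.
\item $X$ is realizable.
\item $X$ has a Hausdorff P-structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial and (ii)$\Rightarrow$(iii) is~(F5).

(iii)$\Rightarrow$(i).
Let $f\colon X\to Z$ be an $H$-model of~$M$.
It is surjective by~(M5), and it is a morphism by~(M3), Lemma~\ref{L:Pairs}(1), and~(F3).
So we may identify~$G_Z$ with a finite subgroup of~$G$, which contains~$H$ by~(M4).
The map~$f$ then becomes restriction of characters.

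The group~$G$ is countable.
By Lemma~\ref{L:Model}, there are models $f_n\colon X\to Z_n$ of~$M$ whose groups~$G_n$ form an ascending chain with union~$G$.
The restriction map $Z_{n+1}\to Z_n$ preserves equivalence, by~(M5) for~$f_{n+1}$ and~(M1) for~$f_n$.
Hence an admissible homomorphism into~$G_n$ is also admissible into~$G_{n+1}$.

Starting from the sign map of~$\QQ$, Theorem~\ref{T:Lift} yields fields $K_0\subseteq K_1\subseteq\cdots$ and exact homomorphisms $\psi_n\colon K_n^\times\to G_n$, each extending the previous one.
The field $K=\bigcup_nK_n$ is Pythagorean, and $\bigcup_n\psi_n$ identifies $K^\times/K^{\times2}$ with~$G$.
A character of~$G$ defines an ordering of~$K$ if{f} it agrees on each~$G_n$ with a point of~$X$.
As~$X$ is closed in the character group, this means that it belongs to~$X$.
\end{proof}

\section{Failure in size aleph one}\label{S:Aleph1}

Our example is a condensate, in the sense of Gillibert and Wehrung~\cite{Larder}, of a square of finite P-spaces.
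Wehrung~\cite{MVRS} uses condensates in a similar way for real spectra of rings.
The obstruction comes from the following observation.

\begin{lemma}\label{L:Compare}
Let $\set{x,x',y,y'}$ be a $4$-fan of orderings of a field~$K$, and let $a,b\in K$.
Suppose that $a<0$ at~$x'$ and at~$y'$, and that $0<b<1<a$ at~$y$.
Then $a>b^2$ at~$x$.
\end{lemma}

\begin{proof}
The element $a-b^2$ is negative at~$x'$ and~$y'$ and positive at~$y$, and the product of its four signs is~$1$.
\end{proof}

\begin{theorem}\label{T:Aleph1}
There is a P-space~$X$, with Boolean quotient and $|X|=|G_X|=\aleph_1$, that is not realizable.
It is an inverse limit of finite P-spaces.
\end{theorem}

\begin{proof}
Let~$W_n$ be the extension $\set{1,\dots,n}\times\set{+,-}$ of a direct sum of~$n$ one-point spaces; we write~$i^\eps$ for $(i,\eps)$.
Its group consists of all~$g$ such that $g(i^+)g(i^-)$ does not depend on~$i$.
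Consider the following P-spaces:
\begin{itemize}
\item $Z_0=\set{+,-,0}$, a direct sum of three points, with classes $\set{+,-}$ and~$\set{0}$;
\item $Z_1=W_3$, with classes $\set{1^+,1^-,3^+,3^-}$ and $\set{2^+,2^-}$;
\item $Z_2=W_2\oplus\set{r}$, with classes $\set{1^+,1^-}$, $\set{2^+,2^-}$, and~$\set{r}$;
\item $Z_3=W_2$, with classes $\set{1^+,1^-}$ and $\set{2^+,2^-}$.
\end{itemize}
Define $j_1\colon Z_3\to Z_1$, $j_2\colon Z_3\to Z_2$, $k_1\colon Z_1\to Z_0$, and $k_2\colon Z_2\to Z_0$ by
\begin{align*}
j_1(i^+)&=1^+,\quad j_1(i^-)=3^+;&k_1(i^\eps)&=\eps;\\
j_2(1^\eps)&=1^+,\quad j_2(2^\eps)=r;&k_2(1^\eps)&=k_2(r)=+,\quad k_2(2^\eps)=0.
\end{align*}
These maps are morphisms that preserve equivalence.
The square commutes, both composites being constant with value~$+$.

For $\ga<\go_1$ and $\gb<\go$, let $Z(\infty,\infty)$, $Z(\ga,\infty)$, $Z(\infty,\gb)$, $Z(\ga,\gb)$ be disjoint copies of $Z_0$, $Z_1$, $Z_2$, $Z_3$, respectively.
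For finite sets $I\subset\go_1$ and $J\subset\go$, let~$X_{I,J}$ be the direct sum of the copies indexed by $(I\cup\set{\infty})\times(J\cup\set{\infty})$.
If $I\subseteq I'$ and $J\subseteq J'$, map $X_{I',J'}$ onto~$X_{I,J}$ by replacing each index outside~$I$ or~$J$ by~$\infty$ and applying the corresponding arrow of the square.
By~(F1), the inverse limit~$X$ is a space of orderings.
As a set it is the disjoint union of all the copies, and its group is the directed union of the groups of the~$X_{I,J}$.
Both have cardinality~$\aleph_1$.

Declare two points of~$X$ equivalent if all their projections are.
This relation is closed, has a Boolean quotient, and satisfies~(P1).
It satisfies~(P2) because three pairwise inequivalent points have pairwise inequivalent projections in some~$X_{I,J}$.

Suppose that $X=X_T$ for a preordered field~$(K,T)$.
For every morphism $\theta\colon X\to Z_0$ there is an element $a\in K$ such that
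\begin{equation}\label{Eq:Probe}
a>1\text{ on }\theta^{-1}\set{+}\,,\quad a<0\text{ on }\theta^{-1}\set{-}\,,\quad0<a<1\text{ o n }\theta^{-1}\set{0}\,.
\end{equation}
Indeed, let $g,h\in G_X$ take the values $(1,-1,1)$ and $(1,-1,-1)$, respectively, on those three sets.
Then $h\in D(g,-1)$.
With~$A$ and~$B$ given by~(F6), take $a=-A/B$.

Choose elements $c$, $a_\ga$, $b_\gb$ satisfying~\eqref{Eq:Probe} for the following morphisms:
\begin{itemize}
\item
for~$c$, the projection onto $X_{\es,\es}=Z_0$;
\item
for~$a_\ga$, the projection onto $X_{\set{\ga},\es}=Z_0\oplus Z_1$, followed by the map that sends~$Z_0$ to~$+$ and $1^\eps$, $2^\eps$, $3^\eps$ to $+$, $0$, $-$, respectively;
\item
for~$b_\gb$, the projection onto $X_{\es,\set{\gb}}=Z_0\oplus Z_2$, followed by the map that sends~$Z_0$ to~$+$, each~$i^\eps$ to~$\eps$, and~$r$ to~$0$.
\end{itemize}
Apply Lemma~\ref{L:Compare}, with $(x,x',y,y')=(1^+,1^-,2^+,2^-)$, in three different copies.
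We obtain
\begin{align}
c&>a_\ga^2&&\text{at the point }1^+\text{ of }Z(\ga,\infty)\,,\label{Eq:Row}\\
b_\gb&>c^2&&\text{at the point }1^+\text{ of }Z(\infty,\gb)\,,\label{Eq:Col}\\
a_\ga&>b_\gb^2&&\text{at the point }1^+\text{ of }Z(\ga,\gb)\,.\label{Eq:Cell}
\end{align}
Denote the last of these points by~$x_{\ga,\gb}$.

Each sign function factors through some~$X_{I,J}$, and both~$j_1$ and~$j_2$ send~$1^+$ to~$1^+$.
So, for fixed~$\ga$, the inequality in~\eqref{Eq:Row} holds at~$x_{\ga,\gb}$ for all but finitely many~$\gb$.
Likewise, for fixed~$\gb$, the inequality in~\eqref{Eq:Col} holds at~$x_{\ga,\gb}$ for all but finitely many~$\ga$.
Choose $\ga<\go_1$ that is exceptional for no $\gb<\go$, then choose~$\gb$ that is not exceptional for~$\ga$.
At~$x_{\ga,\gb}$ the elements $c$, $a_\ga$, $b_\gb$ all exceed~$1$, so \eqref{Eq:Row}--\eqref{Eq:Cell} give $c>a_\ga>b_\gb>c$, a contradiction.
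\end{proof}

With~$\go$ in place of~$\go_1$, the same construction yields a countable P-space.
By Theorem~\ref{T:Countable}, a Pythagorean field realizes that space.

\section{Open problems}\label{S:Pbs}

The real places of the orderings built in Section~\ref{S:Main} take only rational finite values.
If~$M$ has a nontrivial connected subset, then some element of a realizing field takes a whole interval of values.
Cancellation between monomials can then no longer be avoided.

\begin{problem}\label{Pb:Dim}
Is every second countable space of orderings with a Hausdorff P-structure realizable?
\end{problem}

The approximation in Lemma~\ref{L:Model} needs all the quotients~$Q/E_H$ to be Boolean.
For uncountable~$M$, Lemma~\ref{L:Boole} provides this only when~$H$ is a singleton.

\begin{problem}
Which of the spaces covered by Theorem~\ref{T:Main} are realized by Pythagorean fields?
\end{problem}

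Theorem~\ref{T:Aleph1} shows that a further condition is needed in size~$\aleph_1$.
For lattice-ordered groups, the extra condition in that size is ``countably based differences''~\cite{PW}.

\begin{problem}
Characterize the realizable spaces among the P-spaces with Boolean quotient and $|G|\leq\aleph_1$.
\end{problem}

\end{document}
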